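\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Om}{\mathcal{X}\times\mathcal{Y}}
\newcommand{\hP}{\widehat{\mathbb{P}}}
\newcommand{\hI}{\widehat{I}}
\newcommand{\tI}{\widetilde{I}}
\newcommand{\id}{\mathbf{1}}
\DeclareMathOperator{\per}{per}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Optimal tests of independence without exponential moments]{Dual estimates of mutual information: optimal tests of independence without exponential moments}
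\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Keziou and Regnault proved that the dual estimate of the Kullback--Leibler mutual information gives the most Bahadur efficient test among dual $\varphi$-divergence tests of independence. They assumed exponential moments of all orders, and conjectured that the result extends to other models, in particular the Gaussian one. We prove this conjecture. The test is optimal among all tests, also when it is calibrated by permutations. The only moment required of the true density ratio is of order $3/2$, and this condition is sharp. We then give a penalized version of the test on arbitrary countably generated spaces. Against every alternative, it attains the best Bahadur slope and the best type~II error exponent for each type~I error exponent. Against square-integrable ratios in its models, its $\log p$-value is within $O(\log n)$ of the best possible. The proofs rest on distribution-free deviation bounds, derived from inequalities for permanents.
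\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and notations}

A test of independence can be judged by the speed at which its $p$-value tends to zero when the variables are dependent. Let $Z_i=(X_i,Y_i)$, $i\geq1$, be i.i.d.\ with law $\P$ on a product $\Om$ of measurable spaces. For a law $Q$ on $\Om$ with margins $Q_1,Q_2$, write $Q^\perp:=Q_1\otimes Q_2$ and $Qf:=\int f\,dQ$, and let $Q^n$ be the law of an i.i.d.\ sample of size $n$. The Kullback--Leibler (KL) divergence is $\K(Q,R):=Q\log(dQ/dR)$ if $Q\ll R$, and $+\infty$ otherwise. The mutual information is
$$I(Q):=\K(Q,Q^\perp).$$
By the inequality of \citet{Bahadur1971} and \citet{Raghavachari1970}, no $p$-value for independence decreases faster than $\exp(-nI(\P)+o(n))$. The question is which tests reach this bound without knowing $\P$.

For finite $\Om$, the empirical mutual information reaches it. It also achieves the best trade-off between the two error exponents; see \citet{Hoeffding1965} and \citet{LP2018}. For a known alternative on a finite set, the second-order term was found by \citet{TH2018}. On general spaces, \citet{BR1972} give conditions for the optimality of likelihood ratio tests and conditional tests. \citet{GLR1976} construct rank tests of independence with the best slope against a prescribed alternative. \citet{Tusnady1977} uses the KL divergence on finite partitions, and gives a sufficient condition for its error exponent to be optimal. Bahadur efficiencies of particular nonparametric tests are computed by \citet{BD2012} and \citet{BG2026}, among others. Permutation tests based on estimates of $I(\P)$ are studied from other viewpoints by \citet{BS2019} and \citet{XLS2024}.

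The closest work is \citet{KR2015}, hereafter KR. They model the ratio $h_\P:=d\P/d\P^\perp$ by a compact family $\{h_\theta\}$, and estimate each $\varphi$-mutual information by duality. Their main result, Theorem~4.2, says that the KL estimate has the largest Bahadur slope among these estimates. The slope is computed with the true margins known. The proof needs a nondegeneracy condition (A.12), and a condition (A.10) which in the KL case requires $\P\exp(ah_\theta)<\infty$ for all $a>0$. This excludes their first example, the Gaussian model. On the strength of simulations, they conjecture that the theorem holds for that model and under lighter assumptions on the tails.

We prove this conjecture, and then remove the assumption that the model is correct. Section~\ref{sec:models} introduces the estimates and models. Section~\ref{sec:null} gives finite-sample deviation bounds under independence, which need no moment, boundedness or compactness assumption. In Section~\ref{sec:bahadur} we obtain the theorem of KR without (A.10) and (A.12), against all competing tests and with unknown margins (Theorem~\ref{thm:main}). We also find the exact moment condition, show that KL is strictly the best divergence in the Gaussian model, and reduce the error $o(n)$ in the exponent to $O(\log n)$ (Theorem~\ref{thm:second}). Section~\ref{sec:universal} gives a single test which is optimal against every $\P$, on the whole range of error exponents (Theorem~\ref{thm:universal}). The proofs are collected in the Appendix.

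\section{Dual estimates, models and calibration}\label{sec:models}

\subsection{Dual estimates}
A \emph{model} is a nonempty set $\cH$ of measurable functions $h:\Om\to[0,\infty)$. We write $h_\P\in\cH$ if $\P\ll\P^\perp$ and $\cH$ contains a version of the ratio. With $\log0=-\infty$, put
$$M_Q(h):=Q\log h-Q^\perp h+1 .$$
It is classical that $I(Q)$ is the supremum of $M_Q(h)$ over all $h$ with bounded logarithm. Let $\hP$ be the empirical law of $Z_1,\dots,Z_n$, where $n\geq2$, and let $M_n:=M_{\hP}$. The dual KL estimate of KR (see also \citealp{NWJ2010}) is
$$\hI=\hI(\cH):=\sup_{h\in\cH}M_n(h)=\sup_{h\in\cH}\Big\{\frac1n\sum_{i}\log h(X_i,Y_i)-\frac1{n^2}\sum_{i,j}h(X_i,Y_j)+1\Big\}.$$
We shall also use the penalized estimate
$$\tI=\tI(\cH):=\sup_{h\in\cH}\Big\{M_n(h)-\frac{c_n}{n}\,\hP^\perp h^2\Big\},\qquad c_n:=240(1+\log n).$$
Let $\varphi$ be strictly convex and $C^2$ on $(0,\infty)$, with $\varphi(1)=\varphi'(1)=0$ and $\varphi''(1)=1$. For a model of positive functions, the dual estimate of $I_\varphi(\P):=\P^\perp\varphi(h_\P)$ is
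$$\hI_\varphi:=\sup_{h\in\cH}\big\{\hP\varphi'(h)-\hP^\perp\big(h\varphi'(h)-\varphi(h)\big)\big\}.$$
It equals $\hI$ for $\varphi_1(x):=x\log x-x+1$. Suprema used as statistics are assumed to be measurable, as they are in all our examples.

\subsection{Assumptions on the model}
We use either of the following conditions.
\begin{itemize}
\item[(B.1)] $\cH$ has finite \emph{order} $V\geq0$. This means that, for all $m\geq 1$, $z_1,\dots,z_m\in\Om$ and $t_1,\dots,t_m>0$, the vector $(\id\{h(z_i)>t_i\})_{i\leq m}$ takes at most $(m+1)^V$ values as $h$ ranges over $\cH$.
\item[(B.2)] $\cH=\{h_\theta:\theta\in\Theta\}$, where $\Theta$ is a compact metric space, $\theta\mapsto h_\theta(z)$ is continuous for each $z$, and $H:=\sup_\theta h_\theta$ satisfies $\P^\perp H<\infty$.
\end{itemize}
Condition (B.1) does not involve $\P$. By Sauer's lemma, it holds when the subgraphs of $\cH$ have Vapnik--Chervonenkis dimension at most $V$; see \citet[Section~2.6]{VW1996}. The union of two models of orders $V$ and $V'$ has order $\max(V,V')+1$.

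\begin{example}\label{ex:exp}
If the functions $\log h$ lie in a vector space of dimension $d$, then (B.1) holds with $V=d+1$. The functions and the parameter set may both be unbounded. This includes the \emph{Gaussian model} on $\R^p\times\R^q$, in which $\log h$ ranges over the polynomials of degree at most two.
\end{example}

\begin{example}\label{ex:KR}
For $\varphi_1$, KR assume continuity in $\theta$ and compactness of $\Theta$. They also assume either that $\P^\perp\sup_\theta(h_\theta-1)^2<\infty$, which is their (A.7), or that $\Om$ is finite. Hence the hypotheses of their Theorem~4.2 imply (B.2) and $\P^\perp h_\P^2<\infty$.
\end{example}

\begin{example}\label{ex:clip}
Put $h^{[L]}:=\max(1/L,\min(h,L))$. The \emph{clipped model} is $\cH^c:=\{h^{[L]}:h\in\cH,\ 1\leq L\leq\infty\}$. It satisfies (B.2) if $\cH$ does. It has order $V+1$ if $\cH$ has order $V$. Indeed, $\id\{h^{[L]}(z)>t\}$ is determined by $\id\{h(z)>t\}$ and the pair $(\id\{t<1/L\},\id\{t<L\})$, and for each $t$ this pair changes at most once as $L$ increases.
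\end{example}

\subsection{Calibration}
A $[0,1]$-valued statistic $p$, possibly randomized, is a \emph{valid $p$-value under $R$} if $R^n(p\leq u)\leq u$ for all $u\in[0,1]$. Given a statistic $T$ and a permutation $\pi$ of $\{1,\dots,n\}$, let $T^\pi$ be the value of $T$ on the sample $(X_i,Y_{\pi(i)})_{i\leq n}$. Define
$$p_n(T):=\frac1{n!}\#\{\pi:T^\pi\geq T\},\qquad p_n^0(T):=G_n(T),\quad\text{where } G_n(t):=(\P^\perp)^n(T\geq t).$$
The permutation $p$-value $p_n(T)$ is valid under every product law. The $p$-value $p^0_n(T)$ is the one implicit in KR. It is valid under $\P^\perp$, but computing it requires the margins. The \emph{slope} of a sequence $p_n$ of $p$-values is the $\P$-almost sure limit of $-n^{-1}\log p_n$, if it exists. As in KR, we omit Bahadur's factor $2$.

\section{Large deviations under the null hypothesis}\label{sec:null}

Set
$$\kappa_n:=\frac{\log n!}{n\log n}=1-\frac{1+o(1)}{\log n}.$$

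\begin{theorem}\label{thm:tail}
Assume (B.1). There is an absolute constant $C\geq1$ such that, for every $n\geq2$, every sample and every real $t$,
\begin{align}
\frac1{n!}\#\{\pi:\hI^\pi\geq t\}&\leq e\,n^{8V}e^{-n\kappa_nt},\label{eq:tail1}\\
\frac1{n!}\#\{\pi:\tI^\pi\geq t\}&\leq C\,n^{8V}e^{-nt}.\label{eq:tail2}
\end{align}
The same bounds hold for $R^n(\hI\geq t)$ and $R^n(\tI\geq t)$, for every product law $R$.
\end{theorem}

The numerical constants $8$ and $240$ have not been optimized. The form of \eqref{eq:tail1}, however, cannot be improved.

\begin{remark}\label{rem:sharp}
Let the $X_i$ be distinct reals, and likewise the $Y_j$. First let $\cH$ consist of the single function equal to $n$ at $Z_1,\dots,Z_n$ and to $0$ elsewhere. Then $V=0$, and at $t=\log n$ the left side of \eqref{eq:tail1} equals $1/n!=e^{-n\kappa_nt}$. So the bound is attained up to the factor $e$.

Next let $\cS_v:=\{1+(L-1)\id_S:\ \#S\leq v,\ L\geq1\}$, a model of order $v+1$. The value $\hI^\pi(\cS_v)$ does not depend on $\pi$. If $v\leq n$, choosing $L=n$ and $v$ sample points for $S$ gives
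\begin{equation}\label{eq:spike}
\hI^\pi(\cS_v)\geq \frac vn(\log n-1).
\end{equation}
So a prefactor of the form $n^{cV}$ is unavoidable.
\end{remark}

A continuous compact family need not have finite order. For such families we have an asymptotic bound.

\begin{proposition}\label{prop:compact}
Under (B.2), $\limsup_n n^{-1}\log(\P^\perp)^n(\hI\geq d)\leq-d$ for every $d>0$.
\end{proposition}

\section{Bahadur asymptotic efficiency}\label{sec:bahadur}

\subsection{Optimality among all tests}
When $I(\P)<\infty$, put $\Lambda_n:=\sum_{i\leq n}\log h_\P(Z_i)$. This is the Neyman--Pearson statistic for testing $\P^\perp$ against $\P$, and $\Lambda_n/n\to I(\P)$ almost surely. Our benchmark is the following quantitative form of the Bahadur--Raghavachari inequality.

\begin{proposition}\label{prop:converse}
Let $I(\P)<\infty$, and let $p_n$ be any $p$-values valid under $\P^\perp$. Then $-\log p_n\leq\Lambda_n+4\log n+O(1)$, $\P$-almost surely. In particular, no slope exceeds $I(\P)$.
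\end{proposition}

\begin{theorem}\label{thm:main}
Let $0<I(\P)<\infty$ and $h_\P\in\cH$. Assume (B.1) or (B.2).
\begin{enumerate}
\item[(a)] If $\P^\perp h_\P^{3/2}<\infty$, then $\hI\to I(\P)$ almost surely, and both $p_n(\hI)$ and $p^0_n(\hI)$ have slope $I(\P)$. The test based on $\hI$ is therefore Bahadur optimal among all tests.
\item[(b)] Without this moment condition, the same conclusions hold for $\hI(\cH^c)$.
\item[(c)] If $\P^\perp h_\P^{3/2}=\infty$, the conclusions of (a) fail for the model $\{1,h_\P\}$, which satisfies both (B.1) and (B.2). For this model, almost surely, $\hI=0$ and $p_n(\hI)=p_n^0(\hI)=1$ for infinitely many $n$.
\end{enumerate}
\end{theorem}

By Example~\ref{ex:KR}, part (a) contains Theorem~4.2 of KR and shows that their conditions (A.10) and (A.12) can be deleted. The exponent $3/2$ comes from the diagonal terms $i=j$ in the definition of $\hI$.

\begin{remark}
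The failure in (c) can also occur in probability. Let $X=Y$ take the value $k\geq2$ with probability $a_k\propto k^{-2}\log k$. Then $h_\P(k,k)=1/a_k$, so $\P^\perp h_\P^s=\sum_ka_k^{2-s}$ is finite for all $1\leq s<3/2$. With probability tending to one, some $X_i$ exceeds $n(\log n)^{3/4}$, and then $\hP^\perp h_\P$ is at least a constant times $(\log n)^{1/2}$. Hence $\P^n(\hI=0)\to1$ for the model $\{1,h_\P\}$.
\end{remark}

\subsection{The Gaussian model}
A nondegenerate Gaussian law with canonical correlations $\rho_i$ has $\P^\perp h_\P^2=\prod_i(1-\rho_i^2)^{-1}<\infty$. This gives the case conjectured in KR.

\begin{corollary}\label{cor:gauss}
Let $\P\neq\P^\perp$ be a nondegenerate Gaussian law on $\R^p\times\R^q$. For any subset $\cH$ of the Gaussian model which contains $h_\P$, compact or not, $p_n(\hI)$ and $p_n^0(\hI)$ have slope $I(\P)$. For the full Gaussian model,
$$\lim_n\frac1n\log(\P^\perp)^n(\hI>d)=-d\qquad\text{for all }d>0.$$
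\end{corollary}

The comparison in KR leaves open whether another divergence can do equally well. In their Gaussian setting it cannot.

\begin{proposition}\label{prop:strict}
Let $\P$ be a bivariate Gaussian law with correlation $0<|\rho|<1$, let $h_\P\in\cH$, and let $\varphi\neq\varphi_1$. Put $f:=\varphi'(h_\P)$ and $g:=h_\P f-\varphi(h_\P)$. Assume that $\P|f|$ and $\P^\perp|g|$ are finite, and that $\hI_\varphi\to I_\varphi(\P)$ in probability. Then there is $s<I(\P)$ such that $\P^n\big(p_n^0(\hI_\varphi)\geq e^{-ns}\big)\to1$.
\end{proposition}

\subsection{Optimality up to a logarithmic term}
The slope determines $-\log p_n$ only up to $o(n)$. One more half moment gives much more.

\begin{theorem}\label{thm:second}
Assume (B.1), $h_\P\in\cH$ and $\P^\perp h_\P^2<\infty$. Then
\begin{equation}\label{eq:second}
-\log p_n(\tI)=\Lambda_n+O_\P(\log n).
\end{equation}
If all $h\in\cH$ are bounded by one function $H$ with $\P^\perp H^2<\infty$, then \eqref{eq:second} also holds for the unpenalized estimate $\hI$.
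\end{theorem}

The first statement covers every nondegenerate Gaussian alternative in the full Gaussian model. The envelope condition in the second is (A.7) of KR. Under the hypotheses of the theorem, $\sigma^2:=\mathrm{Var}_\P(\log h_\P)$ is finite. If $\sigma>0$, the central limit theorem shows that the power at level $\exp(-nI(\P)+x\sigma\sqrt n)$ tends to $\Phi(x)$, the standard normal distribution function at $x$. By Proposition~\ref{prop:converse}, no test does better, even one that knows $\P$.

\section{An optimal test against all alternatives}\label{sec:universal}

We now drop every assumption on $\P$, including $\P\ll\P^\perp$. The $\tau$-topology is the coarsest topology for which $Q\mapsto Qf$ is continuous for all bounded measurable $f$. Consider models $\cH_1\subset\cH_2\subset\cdots$ satisfying the following condition, which does not involve $\P$.
\begin{itemize}
\item[(B.3)] Each $\cH_k$ has finite order $V_k$. There is a set $\cG\subset\bigcup_k\cH_k$ such that $I(Q)=\sup_{h\in\cG}M_Q(h)$ for all $Q$. For each $h\in\cG$, $\log h$ is bounded and $Q\mapsto Q^\perp h$ is $\tau$-continuous.
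\end{itemize}

\begin{example}\label{ex:sieve}
Such models exist whenever the two $\sigma$-fields are countably generated. Take refining finite partitions of $\mathcal X$ and $\mathcal Y$ which generate them. Let $\cH_k$ consist of the positive functions that are constant on the cells of the $k$-th product partition, and let $\cG=\bigcup_k\cH_k$. Then $\sup_{\cH_k}M_Q$ is the mutual information of the discretized pair, which increases to $I(Q)$.

On compact metric spaces one may instead let $\log h$ range over the span of $b_1,\dots,b_k$, where the continuous functions $b_1,b_2,\dots$ span a dense subspace of $C(\Om)$. Here continuous functions suffice in the dual formula, and $\tau$-continuity follows from the Stone--Weierstrass theorem.

In both cases, any model of finite order, such as the Gaussian one, may be added to all the $\cH_k$.
\end{example}

We consider two statistics. The first is the estimate of KR on a growing model, and the second selects the model from the data:
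\begin{align}
T_n^{(1)}&:=\hI(\cH_{k_n}),\qquad\text{where } k_n\to\infty\text{ and }V_{k_n}=o(n/\log n),\label{eq:T1}\\
T_n^{(2)}&:=\sup_{k\geq1}\Big\{\tI(\cH_k)-\frac{8V_k\log n+2\log k}{n}\Big\}.\notag
\end{align}
For $r\geq0$, define
$$E_\P(r):=\inf\{\K(Q,\P):I(Q)\leq r\}\in[0,\infty].$$

\begin{theorem}\label{thm:universal}
Assume (B.3), let $T_n$ be $T_n^{(1)}$ or $T_n^{(2)}$, and let $\P$ be any law on $\Om$.
\begin{enumerate}
\item[(a)] Almost surely, $T_n\to I(\P)$ and $-n^{-1}\log p_n(T_n)\to I(\P)$ in $[0,\infty]$.
\item[(b)] Let the levels $\alpha_n$ satisfy $\limsup\alpha_n<1$ and $-n^{-1}\log\alpha_n\to r\in[0,\infty)$. The test which rejects when $p_n(T_n)\leq\alpha_n$ has level $\alpha_n$ under all product laws, and
$$\lim_n\frac1n\log\P^n\big(p_n(T_n)>\alpha_n\big)=-E_\P(r).$$
Any tests $\phi_n$, possibly randomized, of level $\alpha_n$ under all product laws satisfy $\liminf_n n^{-1}\log\P^n(1-\phi_n)\geq-E_\P(r)$.
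\item[(c)] If $h_\P\in\bigcup_k\cH_k$ and $\P^\perp h_\P^2<\infty$, then $-\log p_n(T_n^{(2)})=\Lambda_n+O_\P(\log n)$.
\end{enumerate}
\end{theorem}

For finite spaces, $E_\P$ is the exponent of \citet{LP2018}, who show that it need not be convex. The idea of reaching optimal exponents through refining partitions is due to \citet{Tusnady1977}. Theorem~\ref{thm:universal} applies to general models and needs no condition on $\P$, on the null margins or on $r$. To treat every $r$ without convexity, we show that $I$ has no local minimum with a finite positive value (Lemma~\ref{lem:nomin}).

\begin{remark}
The growth condition in \eqref{eq:T1} is sharp for general models. On $[0,1]^2$, take models satisfying (B.3) with $V_n=o(n/\log n)$, and let $k_n=n$. Fix $c>0$. For $n\geq3$, add to $\cH_n$ the model $\cS_v$ of Remark~\ref{rem:sharp} with $v=\lceil cn/\log n\rceil$. The new models satisfy (B.3) and have order $(c+o(1))n/\log n$. Let $\P$ have atomless margins and $0<I(\P)<c$. By (a) and \eqref{eq:spike}, the new statistic eventually equals $\hI(\cS_v)$, which is a lower bound for all its permuted values. Its permutation $p$-value is then $1$.
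\end{remark}

\section{Concluding remarks and discussion}

Exponential moments enter the argument of KR through a strong form of Sanov's theorem. Conditioning on the empirical margins replaces that theorem by an inequality for permanents, which holds for all nonnegative matrices. What remains is a law of large numbers under the alternative, and this is where the moment of order $3/2$ is needed. Clipping, or the use of growing models, removes that condition too.

Two questions are not settled here. We have not identified the best constant in the term $O_\P(\log n)$. We have also not extended the formula of KR for the rate function (their Theorem~4.1) to every $\varphi$ and every threshold; the optimality results need only the bounds of Section~\ref{sec:null}. Finally, our results concern exact permutation $p$-values, which a Monte Carlo approximation cannot resolve at exponentially small levels. Under (B.1), the right sides of \eqref{eq:tail1} and \eqref{eq:tail2}, evaluated at the observed statistic and truncated at $1$, are explicit valid $p$-values. The proofs show that they have the same asymptotic behaviour.

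\section{Appendix}

\subsection{Two inequalities for random permutations}
For a nonnegative $n\times n$ matrix $A$, put
$$\overline A:=\frac1{n^2}\sum_{i,j}A_{ij},\qquad\overline{A^2}:=\frac1{n^2}\sum_{i,j}A_{ij}^2,\qquad m_\pi(A):=\frac1n\sum_i\log A_{i\pi(i)}-\overline A+1 .$$
Let $\per A:=\sum_\pi\prod_iA_{i\pi(i)}$, and let $\Pi$ be a uniform random permutation. We use the following theorem of \citet{BC2024}: for every $p\geq1$ and every nonnegative $n\times n$ matrix $B$,
\begin{equation}\label{eq:BC}
\per B\leq\max\Big\{1,\frac{n!}{n^{n/p}}\Big\}\prod_i\Big(\sum_jB_{ij}^p\Big)^{1/p}.
\end{equation}
The proof of part (b) below starts from the random-order entropy argument of \citet{Radhakrishnan1997}, in the weighted form used by \citet{AR2019}. For spectral bounds of a related kind on positive semidefinite doubly stochastic matrices, see \citet{HNW2024}.

\begin{lemma}\label{lem:perm}
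For $n\geq2$ and every nonnegative matrix $A$,
\begin{enumerate}
\item[(a)] $\E\exp\big(n\kappa_nm_\Pi(A)\big)\leq1$;
\item[(b)] $\E\exp\big(nm_\Pi(A)\big)\leq\exp\big(\tfrac12c_n\overline{A^2}\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $\kappa=\kappa_n$, so that $n^{n\kappa}=n!$. Apply \eqref{eq:BC} with $p=1/\kappa$ and $B_{ij}=A_{ij}^\kappa$, and then the inequality between the arithmetic and geometric means:
$$\E\prod_iA_{i\Pi(i)}^\kappa\leq\prod_i\Big(\frac1n\sum_jA_{ij}\Big)^\kappa\leq\overline A^{\,n\kappa}\leq e^{n\kappa(\overline A-1)}.$$

(b) We may assume $\per A>0$. Let $\sigma$ be a random permutation with law proportional to $\prod_iA_{i\sigma(i)}$, and let $p_{ij}$ be the probability that $\sigma(i)=j$. Writing $\mathrm{Ent}$ for Shannon entropy,
$$\log\per A=\mathrm{Ent}(\sigma)+\sum_{i,j}p_{ij}\log A_{ij}.$$
Reveal the values $\sigma(i)$ in a uniformly random order, independent of $\sigma$. Let $F_i$ be the set of columns still unused just before row $i$ is revealed. The conditional entropy of $\sigma(i)$, given the order and the earlier values, is at most its cross-entropy with the law proportional to $(p_{ij})_{j\in F_i}$. By the chain rule,
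$$\mathrm{Ent}(\sigma)\leq-\sum_{i,j}p_{ij}\log p_{ij}+\sum_i\E\log\sum_{j\in F_i}p_{ij}.$$
Given $\sigma$, the size $k$ of $F_i$ is uniform on $\{1,\dots,n\}$. Given $\sigma$ and $k$, the set $F_i\setminus\{\sigma(i)\}$ is a uniform subset of size $k-1$ of the other columns. The conditional mean of $\sum_{j\in F_i}p_{ij}$ is thus at most $p_{i\sigma(i)}+k/n$. By Jensen's inequality,
$$\E\log\sum_{j\in F_i}p_{ij}\leq\frac1n\log\frac{n!}{n^n}+\sum_jp_{ij}\,\omega(np_{ij}),\qquad\omega(w):=\frac1n\sum_{k=1}^n\log\Big(1+\frac wk\Big).$$
Put $w_{ij}:=np_{ij}$, so that $\sum_{i,j}w_{ij}=n^2$. The last three displays give
\begin{equation}\label{eq:ent}
\log\frac{\per A}{n!}\leq-n+\frac1n\sum_{i,j}w_{ij}\Big(\log\frac{A_{ij}}{w_{ij}}+1+\omega(w_{ij})\Big),
\end{equation}
where terms with $w_{ij}=0$ vanish. For $0<w\leq n$ we have $\omega(w)\leq n^{-1}\log\binom{2n}n\leq\log4$, and also $\omega(w)\leq w(1+\log n)/n$. We claim that, for $a>0$,
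$$w\Big(\log\frac aw+1+\omega(w)\Big)\leq a+16e^2a^2\,\frac{1+\log n}n .$$
If $w\geq4ea$, the left side is at most $0$. If $w<4ea$, use $w\log(a/w)+w\leq a$ and the second bound on $\omega$. Inserting the claim in \eqref{eq:ent} and using $16e^2<120$, we get $\log(\per A/n!)\leq n(\overline A-1)+\frac12c_n\overline{A^2}$, which is (b).
\end{proof}

\subsection{Proofs for Section~\ref{sec:null}}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
The bounds are trivial for $t\leq0$, so let $t>0$. Only those $h$ for which $M_n^\pi(h)>0$ for some $\pi$ matter. With $s:=\hP^\perp h$, Jensen's inequality gives $M_n^\pi(h)\leq\log(ns)-s+1$, which is negative for $s\geq2n$. Hence such an $h$ satisfies $h(X_i,Y_j)<2n^3$ for all $i,j$. Associate with it the matrix
$$A_{ij}:=n^{-1}\max\big(1,\lceil nh(X_i,Y_j)\rceil\big).$$
This matrix is determined by the $2n^6$ indicators $\id\{h(X_i,Y_j)>k/n\}$, $1\leq k\leq2n^4$. By (B.1), at most $(2n^6+1)^V\leq n^{8V}$ matrices arise, and this collection does not depend on $\pi$.

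Since $h(X_i,Y_j)\leq A_{ij}\leq h(X_i,Y_j)+1/n$, we have
$$nM_n^\pi(h)\leq nm_\pi(A)+1,\qquad \hP^\perp h^2\geq\tfrac12\overline{A^2}-n^{-2}.$$
Thus $\hI^\pi\geq t$ implies $nm_\pi(A)\geq nt-1$ for some matrix in the collection. Likewise, $\tI^\pi\geq t$ implies $nm_\pi(A)-\frac12c_n\overline{A^2}\geq nt-1-c_n/n^2$ for one of them. Lemma~\ref{lem:perm}, Markov's inequality and a union bound give \eqref{eq:tail1} and \eqref{eq:tail2}, with $C=\sup_{n\geq2}\exp(1+c_n/n^2)$. Under a product law, each permuted sample has the same law as the original one. The last statement follows by taking expectations.
\end{proof}

Under (B.2), for every $\varepsilon>0$ there are finitely many pairs $(l,u)$ of measurable functions, called brackets, such that
\begin{equation}\label{eq:brackets}
0\leq l\leq u\leq H,\qquad\P^\perp(u-l)\leq\varepsilon,
\end{equation}
and such that each $h\in\cH$ satisfies $l\leq h\leq u$ for one of them. To see this, take the infimum and supremum of $h_\theta$ over a small ball around each point of $\Theta$, and use dominated convergence and compactness.

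\begin{proof}[Proof of Proposition~\ref{prop:compact}]
Write $R=\P^\perp$. Fix $\varepsilon>0$ and a bracket $(l,u)$ as in \eqref{eq:brackets}. It suffices to show that $D_n:=\hP\log u-\hP^\perp l+1$ satisfies
\begin{equation}\label{eq:Dn}
\limsup_n n^{-1}\log R^n(D_n\geq d)\leq-d+24\varepsilon .
\end{equation}

Choose $L>0$ with $R(l-\min(l,L))\leq\varepsilon$, and put $\lambda:=(d+1)/\varepsilon$. Functions that are constant on the cells of a finite product partition are dense in $L^1(R)$. So there is such a function $s$, with $0\leq s\leq L$, for which $g:=|s-\min(l,L)|$ satisfies $Rg\leq\varepsilon$ and $Re^{\lambda g}\leq e$. Note that $R|u-s|\leq3\varepsilon$.

As in \citet{Hoeffding1963}, write $\hP^\perp g$ as the average over $k$ of $n^{-1}\sum_ig(X_i,Y_{i+k})$, with indices modulo $n$. Under $R^n$, each of these sums has i.i.d.\ terms. By convexity, $\E\exp(\lambda n\hP^\perp g)\leq e^n$, and therefore
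\begin{equation}\label{eq:g}
R^n(\hP^\perp g>\varepsilon)\leq e^{-nd}.
\end{equation}

Let $(B_k)$ be the partition of $\mathcal X$ used by $s$; its null cells are almost surely empty and may be ignored. Fix the empirical frequencies $\nu_k$ of the cells $B_k$, and those of the cells of the partition of $\mathcal Y$. There are polynomially many possible choices. Define the nonrandom function $a$ on $\mathcal X$ by $a:=\min(e,\nu_k/R_1(B_k))$ on $B_k$, and define $b$ on $\mathcal Y$ in the same way. Put $v(x,y):=a(x)b(y)u(x,y)$.

On the event that these frequencies occur, the inequality $x\log\min(e,x)\geq x-1$ gives $\hP\log a\geq\sum_k(\nu_k-R_1(B_k))=0$. Similarly $\hP\log b\geq0$. On the same event,
$$\hP^\perp s\geq R(abs)\geq Rv-3e^2\varepsilon .$$
If also $\hP^\perp g\leq\varepsilon$, then $\hP^\perp l\geq\hP^\perp s-\varepsilon$, and so $D_n\leq\hP\log v-Rv+1+24\varepsilon$. But
$$\E\exp\big(n(\hP\log v-Rv+1)\big)=\big(Rv\cdot e^{1-Rv}\big)^n\leq1 .$$
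Each choice of frequencies thus contributes at most $e^{-n(d-24\varepsilon)}$. Together with \eqref{eq:g}, this proves \eqref{eq:Dn}.
\end{proof}

\subsection{Proofs for Section~\ref{sec:bahadur}}
We first record two standard facts.

\begin{lemma}\label{lem:lln}
If $Q^\perp|g|<\infty$ and $Q|g|^{1/2}<\infty$, then $\hP^\perp g\to Q^\perp g$ almost surely when the observations have law $Q$.
\end{lemma}

\begin{proof}
By the strong law for $U$-statistics, $n^{-2}\sum_{i\neq j}g(X_i,Y_j)\to Q^\perp g$. The diagonal part is bounded by $\big(n^{-1}\max_{i\leq n}|g(Z_i)|^{1/2}\big)\,\hP|g|^{1/2}$. The first factor tends to $0$ and the second converges.
\end{proof}

\begin{lemma}\label{lem:change}
Let $\K(Q,R)<\infty$ and $0\leq\phi_n\leq1$. Along any subsequence on which $Q^n\phi_n$ is bounded away from $0$, we have $R^n\phi_n\geq\exp(-n\K(Q,R)-o(n))$.
\end{lemma}

\begin{proof}
Let $c>\K(Q,R)$ and $B_n:=\{\hP\log(dQ/dR)\leq c\}$. Then $Q^n(B_n)\to1$ and $R^n\phi_n\geq e^{-nc}Q^n(\phi_n\id_{B_n})$.
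\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:converse}]
The function $\eta(u):=u^{-1}(2-\log u)^{-2}$ decreases on $(0,1]$ and has integral $1/2$. By validity, $\P^n\big(\eta(p_n)e^{-\Lambda_n}\big)\leq(\P^\perp)^n\eta(p_n)\leq1/2$. Markov's inequality and the Borel--Cantelli lemma show that, almost surely, $\eta(p_n)\leq n^2e^{\Lambda_n}$ for large $n$. With $\ell_n:=-\log p_n$, this reads
$$\ell_n\leq\Lambda_n+2\log n+2\log(2+\ell_n).$$
Since $\Lambda_n=O(n)$, it follows first that $\ell_n=O(n)$, and then that $\ell_n\leq\Lambda_n+4\log n+O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All limits are almost sure under $\P$.

\emph{Step 1.} We show that, for any model satisfying (B.1) or (B.2),
\begin{equation}\label{eq:step1}
\limsup_n\big(\kappa_n\hI+n^{-1}\log p_n(\hI)\big)\leq0 .
\end{equation}
Under (B.1), this follows from \eqref{eq:tail1} with $t=\hI$.

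Under (B.2), fix $\varepsilon>0$ and brackets $(l_k,u_k)$, $k\leq J$, as in \eqref{eq:brackets}. Young's inequality $h_\P\log^+H\leq h_\P\log h_\P-h_\P+\max(1,H)$ shows that $\P\log^+H<\infty$. Choose $L$ with $\P\log^+(H/L)\leq\varepsilon$. Define matrices by $A^k_{ij}:=u_k(X_i,Y_j)$ for $i\neq j$, and $A^k_{ii}:=\min(u_k(Z_i),L)$. Then, for every $\pi$, we have $\hI^\pi\leq\max_km_\pi(A^k)+\delta_n$, where
$$\delta_n:=\hP\log^+(H/L)+\frac Ln+\max_k\frac1{n^2}\sum_{i\neq j}(u_k-l_k)(X_i,Y_j).$$
This quantity does not depend on $\pi$, and $\limsup\delta_n\leq2\varepsilon$ by the strong laws for means and $U$-statistics. Lemma~\ref{lem:perm}(a) gives $p_n(\hI)\leq J\exp(-n\kappa_n(\hI-\delta_n))$. Since $\varepsilon$ is arbitrary, \eqref{eq:step1} follows.

\emph{Step 2.} Suppose in addition that
\begin{equation}\label{eq:step2}
\liminf_n\hI\geq I(\P).
\end{equation}
Since $\kappa_n\to1$, \eqref{eq:step1}, \eqref{eq:step2} and Proposition~\ref{prop:converse} show that $\hI$ and $-n^{-1}\log p_n(\hI)$ both tend to $I(\P)$. For $0<d<I(\P)$ and large $n$, we then have $p_n^0(\hI)\leq(\P^\perp)^n(\hI\geq d)$. This is at most $e^{-nd+o(n)}$, by Theorem~\ref{thm:tail} or Proposition~\ref{prop:compact}. In view of Proposition~\ref{prop:converse}, $p_n^0(\hI)$ has slope $I(\P)$.

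\emph{Step 3.} In case (a), $\P h_\P^{1/2}=\P^\perp h_\P^{3/2}<\infty$. Lemma~\ref{lem:lln} gives $M_n(h_\P)\to I(\P)$, and \eqref{eq:step2} follows.

In case (b), $\cH^c$ satisfies (B.1) or (B.2) by Example~\ref{ex:clip}. For finite $L$ we have $M_n(h_\P^{[L]})\to M_\P(h_\P^{[L]})$. By dominated convergence this limit tends to $I(\P)$ as $L\to\infty$. So \eqref{eq:step2} holds for $\hI(\cH^c)$.

In case (c), $\P h_\P^{1/2}=\infty$. By the second Borel--Cantelli lemma, for every $K$ we have $h_\P(Z_n)>Kn^2$ infinitely often. Hence $\limsup\hP^\perp h_\P=\infty$, while $\hP\log h_\P\to I(\P)$. So $\hI=\max(0,M_n(h_\P))$ vanishes infinitely often. As this statistic is never negative, both $p$-values then equal $1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gauss}]
The first statement follows from Example~\ref{ex:exp} and Theorem~\ref{thm:main}(a). In the second, the upper bound is given by Theorem~\ref{thm:tail}. For any $d'>d$ there is a nondegenerate Gaussian law $Q$ with $Q^\perp=\P^\perp$ and $I(Q)=d'$. By Theorem~\ref{thm:main}(a), $Q^n(\hI>d)\to1$. Lemma~\ref{lem:change} then gives the lower bound $-d'$.
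\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:strict}]
We may standardize the margins. Then $U:=\log h_\P=c+\beta xy-\gamma(x^2+y^2)$ with $|\beta|>2\gamma>0$, so $U$ takes every real value. Put
$$W(x,y):=f(x,y)-\int g(x,y')\,d\P_2(y')-\int g(x',y)\,d\P_1(x').$$

We claim that $1,U,W$ are linearly independent in $L^1(\P)$. Otherwise $W-\lambda U$ is almost everywhere constant for some real $\lambda$. Let $\Psi(v):=\varphi'(e^v)-\lambda v$. The $C^1$ function $\Psi(U(x,y))$ is then almost everywhere the sum of a function of $x$ and a function of $y$. By continuity, its increments over all rectangles vanish. So its $x$-derivative $\Psi'(U)(\beta y-2\gamma x)$ does not depend on $y$. This derivative vanishes at $y=2\gamma x/\beta$, hence everywhere. It follows that $\Psi'\equiv0$, that is, $x\varphi''(x)=\lambda$ on $(0,\infty)$. The normalization of $\varphi$ forces $\varphi=\varphi_1$, a contradiction.

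There is therefore a bounded $\psi$ with $\P\psi=0$, $\P(\psi U)=-1$ and $\P(\psi W)=1$. For $Q_t:=(1+t\psi)\P$, as $t\to0$,
$$\K(Q_t,\P^\perp)=I(\P)-t+O(t^2),\qquad Q_tf-Q_t^\perp g=I_\varphi(\P)+t+O(t^2).$$
Fix a small $t>0$, and numbers $s,d$ with $\K(Q_t,\P^\perp)<s<I(\P)$ and $I_\varphi(\P)<d<Q_tf-Q_t^\perp g$. By the Cauchy--Schwarz inequality, $\P|g|^{1/2}=\P^\perp(h_\P|g|^{1/2})<\infty$. So Lemma~\ref{lem:lln} applies under $Q_t$, and gives $Q_t^n(\hI_\varphi\geq d)\to1$. By Lemma~\ref{lem:change}, $(\P^\perp)^n(\hI_\varphi\geq d)\geq e^{-ns}$ for large $n$. Finally $\P^n(\hI_\varphi\leq d)\to1$, and on that event $p_n^0(\hI_\varphi)\geq e^{-ns}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
The upper bound on $-\log p_n$ is Proposition~\ref{prop:converse}. For the lower bound, put $g:=h_\P-1$ and write
$$n\hP^\perp g=\frac1n\sum_ig(Z_i)+\frac1n\sum_{i\neq j}g(X_i,Y_j).$$
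The first term converges, since $\P h_\P=\P^\perp h_\P^2<\infty$. The integral of $g$ in either variable, against the corresponding margin, vanishes almost everywhere. Hence two terms $g(X_i,Y_j)$ and $g(X_k,Y_l)$ of the second sum are orthogonal unless $\{i,j\}=\{k,l\}$. The second term thus has second moment at most $2\P^\perp g^2$. Consequently $nM_n(h_\P)=\Lambda_n+O_\P(1)$.

By Lemma~\ref{lem:lln}, $\hP^\perp h_\P^2$ converges to a finite limit. Therefore
\begin{equation}\label{eq:lower}
n\hI\geq n\tI\geq\Lambda_n-O_\P(\log n),
\end{equation}
and \eqref{eq:tail2} with $t=\tI$ proves \eqref{eq:second}.

Under the envelope condition, $n\hI^\pi\leq n\tI^\pi+c_n\hP^\perp H^2$ for all $\pi$. So \eqref{eq:tail2} gives
$$p_n(\hI)\leq Cn^{8V}\exp\big(-n\hI+c_n\hP^\perp H^2\big).$$
Since $\P H\leq\P^\perp H^2<\infty$, Lemma~\ref{lem:lln} shows that $\hP^\perp H^2$ is almost surely bounded. We conclude by \eqref{eq:lower}.
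\end{proof}

\subsection{Proofs for Section~\ref{sec:universal}}

\begin{lemma}\label{lem:nomin}
For every $\P$ and every $r>0$, $E_\P(r)=\inf\{\K(Q,\P):I(Q)<r\}$.
\end{lemma}

\begin{proof}
Let $I(Q)=r$ and $\K(Q,\P)<\infty$. Since $Q$ is not a product law, there are bounded functions $\xi(x)$ and $\zeta(y)$, with mean $0$ and variance $1$ under $Q$, such that $c:=Q(\xi\zeta)>0$. Put $\psi:=\xi+\zeta$ and, for small $|t|$, $Q_t:=(1+t\psi)Q$. Let $\psi_1$ and $\psi_2$ be the conditional expectations of $\psi$ under $Q$, given $X$ and given $Y$. Then $Q\psi^2=2(1+c)$, and
$$Q\psi_1^2\geq\big(Q(\psi_1\xi)\big)^2=(1+c)^2.$$
The same bound holds for $\psi_2$. Let $q:=dQ/dQ^\perp$. Computing $\K(Q_t,Q^\perp)$ in two ways gives
\begin{align*}
I(Q_t)&=Q_t\log q+\K(Q_t,Q)-\K(Q_{t,1},Q_1)-\K(Q_{t,2},Q_2)\\
&=r+tQ(\psi\log q)+\tfrac12t^2\big(Q\psi^2-Q\psi_1^2-Q\psi_2^2\big)+O(|t|^3)\\
&\leq r+tQ(\psi\log q)-c(1+c)t^2+O(|t|^3).
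\end{align*}
Choose the sign of $t$ so that the linear term is not positive. Then $I(Q_t)<r$ for small $t\neq0$ of that sign. Moreover, $\K(Q_t,\P)=\K(Q_t,Q)+Q_t\log(dQ/d\P)$ tends to $\K(Q,\P)$ as $t\to0$.
\end{proof}

We use Sanov's theorem on an arbitrary measurable space \citep{deAcosta1994}, in the following form. The sets $\{Q:\K(Q,\P)\leq c\}$, $c<\infty$, are $\tau$-compact. If $F$ is $\tau$-closed and belongs to the $\sigma$-field generated by the maps $Q\mapsto Q(B)$, then
$$\limsup_n n^{-1}\log\P^n(\hP\in F)\leq-\inf_{Q\in F}\K(Q,\P).$$

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
By \eqref{eq:tail2} and a union bound over $k$, the proportion of permutations with $(T_n^{(2)})^\pi>t$ is at most $Ce^{-nt}\sum_kk^{-2}$. Letting $t$ increase to $T_n^{(2)}$ gives
\begin{equation}\label{eq:T2}
p_n(T_n^{(2)})\leq2C\exp(-nT_n^{(2)}).
\end{equation}
From \eqref{eq:T2}, \eqref{eq:tail1} and the definitions, both statistics have the following two properties, with nonrandom error terms:
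\begin{align}
\kappa_nT_n&\leq-n^{-1}\log p_n(T_n)+o(1),\label{eq:U1}\\
T_n&\geq M_n(h)-o(1)\qquad\text{for each fixed }h\in\cG.\label{eq:U2}
\end{align}

(a) By \eqref{eq:U2}, Lemma~\ref{lem:lln} and (B.3), $\liminf T_n\geq I(\P)$ almost surely. If $I(\P)=\infty$, we conclude by \eqref{eq:U1}. Otherwise we conclude by \eqref{eq:U1} and Proposition~\ref{prop:converse}.

(b) The statement on the level is the validity of permutation $p$-values. For a finite set $S\subset\cG$ and $\delta>0$, let
$$F_{S,\delta}:=\{Q:M_Q(h)\leq r+\delta\text{ for all }h\in S\}.$$
These sets are measurable. By (B.3) they are $\tau$-closed, and their intersection is $\{Q:I(Q)\leq r\}$. Let $c<E_\P(r)$. The compact set $\{Q:\K(Q,\P)\leq c\}$ misses this intersection. Since the family is directed downwards, it misses one of the sets $F_{S,\delta}$. By \eqref{eq:U1} and \eqref{eq:U2}, for large $n$ the inequality $p_n(T_n)>\alpha_n$ implies $\hP\in F_{S,\delta}$. Sanov's theorem, followed by $c\uparrow E_\P(r)$, gives
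$$\limsup_n n^{-1}\log\P^n\big(p_n(T_n)>\alpha_n\big)\leq-E_\P(r).$$

It remains to prove the lower bound for arbitrary tests $\phi_n$ of level $\alpha_n$, which include ours. Let $\K(Q,\P)<\infty$. If $r=0$ and $I(Q)=0$, then $Q$ is a product law, so $Q^n(1-\phi_n)\geq1-\alpha_n$. If $r>0$ and $I(Q)<r$, then $Q^n\phi_n\to0$. Indeed, otherwise Lemma~\ref{lem:change} would give $\alpha_n\geq(Q^\perp)^n\phi_n\geq e^{-nI(Q)-o(n)}$ along a subsequence, contradicting $I(Q)<r$. In both cases $\liminf Q^n(1-\phi_n)>0$, and Lemma~\ref{lem:change} yields
$$\liminf_n n^{-1}\log\P^n(1-\phi_n)\geq-\K(Q,\P).$$
Optimize over $Q$, using Lemma~\ref{lem:nomin} when $r>0$.

(c) Choose $k$ with $h_\P\in\cH_k$. By \eqref{eq:lower} applied to $\cH_k$, we have $nT_n^{(2)}\geq\Lambda_n-O_\P(\log n)$. The result follows from \eqref{eq:T2} and Proposition~\ref{prop:converse}.
\end{proof}

\end{document}
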